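\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\setlist[enumerate]{noitemsep,label=\textup{(\alph*)}}

\title{Planar Median Graphs:\\ Minimal Obstructions and Unique Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph is median if any three vertices have exactly one vertex lying
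metrically between every two of them. Seemann, Moulton, Stadler and Hellmuth
proved that planar median graphs arise by gluing cubes and square-graphs along
facial 4-cycles. We strengthen this description in two ways, both independent of
any embedding. First, we determine all minimal non-planar median graphs. They
form four explicit infinite families, and the list is the same for convex
subgraphs and for partial cube minors. It follows that a median graph is planar
as soon as its balls of radius 4 are planar, while radius 3 is not enough.
Second, we show that the decomposition of a median graph along 4-cycles into
irreducible factors is unique, and we list the planar irreducible graphs. For
planar median graphs, uniqueness was conjectured by Seemann et al. Finally, we
compute the irreducible factors of a planar median graph with $n$ vertices in
$\OO(n)$ time.
\end{abstract}

\section{Introduction}

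A \emph{median} of three vertices of a graph is a vertex that lies on a shortest
path between any two of them, and a connected graph is a \emph{median graph} if
medians always exist and are unique. Trees, grids and hypercubes are the first
examples. Median graphs also occur as the 1-skeleta of CAT(0) cube complexes and
as networks in phylogenetics, and they have a rich structure theory
\cite{Mulder,BC,HIK}.

Among the planar ones, the square-graphs are best understood. Bandelt, Chepoi
and Eppstein \cite{BCE} singled them out among median graphs by forbidden convex
subgraphs. General planar median graphs can be recognized in linear time
\cite{IKM}, and Peterin \cite{Peterin} described them by an expansion procedure.
The main theorem of Seemann, Moulton, Stadler and Hellmuth \cite{SMSH} says that
they are the trees and the \emph{cubesquare-graphs}, that is, the graphs built
from cubes and square-graphs by repeated gluing along facial 4-cycles. These
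authors also compute such a decomposition in $\OO(n\log n)$ time.

It is useful to recall what that theorem leaves open. Its pieces depend on a
chosen embedding and can often be decomposed further. In \cite[Sections~5
and~6]{SMSH} it is conjectured that a decomposition into irreducible pieces is
unique, and it is asked whether one can be found in polynomial time. Moreover,
the gluing rule refers to faces, so it does not identify the configurations that
make a median graph non-planar. The same paper therefore asks for a
characterization of planarity among median graphs by forbidden subgraphs or
minors. Earlier, Desgranges and Knauer \cite{DK} had asked for the minimal
non-planar partial cubes with respect to partial cube minors. They gave one
infinite family, the products of cogwheels with $K_2$. Complete lists are known
for outerplanar and for series-parallel partial cubes \cite{RK}.

In this paper we prove the conjecture, answer these two questions of
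\cite{SMSH}, and solve the problem of \cite{DK} within the class of median
graphs. Our tool is the link of a vertex, an edge or a 4-cycle, with labels that
record where its vertices are attached. The closest precedent is the work of
Carmesin and Mihaylov \cite{CM}, who use links of contracted paths to
characterize 2-complexes with a nested plane embedding. Their theorem assumes
that all vertex links are 2-connected, which fails in every square-graph. We
also use the simplex graphs of Bandelt and van de Vel \cite{BV}, a lemma from
the theory of universally signable graphs \cite{CCKV}, and the classical idea of
distributing the bridges of a cycle over its two sides \cite{AP}.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and
introduces labelled links. In Section~\ref{sec:planar} we define four families
of obstructions, prove that they characterize planarity
(Theorem~\ref{thm:kuratowski}), and show that none of their members can be
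omitted (Theorem~\ref{thm:minimal}). Section~\ref{sec:factor} establishes unique
factorization for median graphs, planar or not (Theorem~\ref{thm:unique}), and
deduces a canonical form of the theorem of Seemann et al.\
(Theorem~\ref{thm:main}). Section~\ref{sec:algo} contains the linear-time
algorithm (Theorem~\ref{thm:algo}). We close with some open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs}
All graphs are finite and simple. A \emph{square} is a 4-cycle, a \emph{cube} is
a hypercube $Q_3$, and a graph is \emph{cyclic} if it contains a cycle. We
regard vertices and edges as hypercubes of dimension $0$ and $1$, and we
identify induced subgraphs with their vertex sets. A subgraph $H$
\emph{separates} $G$ if $G-H$ has at least two components. It is \emph{convex}
if it contains all shortest paths of $G$ between its vertices. Recall that a
graph is outerplanar if and only if it has no $K_4$ minor and no $K_{2,3}$
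minor.

A \emph{hole} is a chordless cycle of length at least $4$. A \emph{theta}
consists of two non-adjacent vertices joined by three internally disjoint paths.
A \emph{pyramid} consists of a triangle and a further vertex joined to the three
vertices of the triangle by otherwise disjoint paths, at most one of which has
length $1$. A \emph{prism} consists of two disjoint triangles joined by three
disjoint paths. These graphs have no further edges, and each has a $K_{2,3}$
minor. A \emph{wheel} is a hole together with a vertex, the \emph{hub}, that has
at least three neighbours on it. The next fact belongs to the theory of
\cite{CCKV}; we include the short proof.

\begin{lemma}\label{lem:hole}
Let $L$ have no induced theta, pyramid, prism or wheel. If $Z$ is a hole of $L$
and $D$ is a connected vertex set disjoint from $Z$, then the neighbours of $D$
on $Z$ are pairwise adjacent.
\end{lemma}
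\begin{proof}
Take a minimal $D$ with non-adjacent neighbours $s,t$ on $Z$. Then $D$ is a
chordless path $d_1\dots d_k$ with $d_1$ adjacent to $s$ and $d_k$ adjacent to
$t$. If $k=1$, then $Z\cup D$ induces a theta or a wheel. If $k\ge2$, the
neighbourhoods of $D-d_k$ and of $D-d_1$ on $Z$ are cliques. If they are
disjoint, then $Z\cup D$ induces a theta, a pyramid or a prism. Otherwise they
have the form $\{s,z\}$ and $\{z,t\}$. Then $(Z-z)\cup D$ is a hole on which $z$
has at least three neighbours.
\end{proof}

\paragraph{Median Graphs and Square-Graphs}
We use the following standard facts freely, see \cite{Mulder,BC,HIK,KM}.

\begin{proposition}\label{prop:median}
The median graphs are the isometric subgraphs of hypercubes that are closed
under coordinatewise majority. Let $G$ be one of them, and call the set of its
edges in one coordinate direction a \emph{class}.
\begin{enumerate}
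\item $G$ is bipartite and $K_{2,3}$-free. Every edge on a cycle lies in a
square. Hypercubes in $G$ are convex, and convex subgraphs are median.
\item Deleting a class leaves two convex components, its \emph{halfspaces}.
Every convex subgraph is an intersection of halfspaces. The ends of the edges of
a class induce a convex subgraph, its \emph{carrier}.
\item If $H$ is convex, every vertex $z$ has a \emph{gate} in $H$, that is, a
vertex of $H$ lying on a shortest path from $z$ to each vertex of $H$. Pairwise
intersecting convex subgraphs have a common vertex.
\item Two classes \emph{cross} if all four intersections of their halfspaces are
non-empty. This holds if and only if some square has edges in both. Any $k$
edges at a vertex lie in a common $Q_k$ if and only if their classes cross
pairwise.
\end{enumerate}
\end{proposition}

The \emph{crossing graph} $G^\#$ has the classes as vertices and the crossing
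pairs as edges. We write $u^x$ for the neighbour of $u$ along an edge of class
$x$. Contracting all edges of $x$ gives a median graph $G/x$ with crossing graph
$G^\#-x$, and both halfspaces of $x$ are isomorphic to subgraphs of $G/x$. A
\emph{partial cube minor}, or \emph{pc-minor}, of $G$ arises from a convex
subgraph by contracting classes \cite{CKM}.

A \emph{square-graph} is a connected graph with a plane embedding in which all
inner faces are bounded by squares and all \emph{inner} vertices, those not on
the outer face, have degree at least $4$. In such an embedding every square
bounds an inner face \cite[Prop.~9.1]{BCE}. A \emph{cogwheel} is an even cycle
of length at least $8$ together with a \emph{centre} adjacent to every other
vertex of the cycle. A \emph{suspended cogwheel} has an additional pendant edge
at the centre.

\begin{proposition}[{\cite[Prop.~5.1]{BCE}}]\label{prop:BCE}
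The square-graphs are the median graphs with no convex cube, no convex
$K_2\Box K_{1,3}$ and no convex suspended cogwheel.
\end{proposition}

\paragraph{Labelled Graphs and Links}
Let $H$ be a hypercube. An \emph{$H$-labelled graph} is a graph $L$ in which
each vertex $x$ has a non-empty convex \emph{trace} $\tau(x)\subseteq H$, such
that adjacent vertices have intersecting traces.

\begin{definition}
The vertices of $\Sigma(H,L)$ are the pairs $(u,S)$, where $S$ is a possibly
empty clique of $L$, and $u$ is a vertex of $H$ with $u\in\tau(x)$ for all
$x\in S$. Two pairs $(u,S)$ and $(u',S')$ are adjacent if
$d_H(u,u')+|S\triangle S'|=1$. We identify $u$ with $(u,\emptyset)$.
\end{definition}

For $H=K_1$ this is the simplex graph of $L$ \cite{BV}. We write $H\vee L$ for
the disjoint union of $H$ and $L$ with each $x\in L$ joined to all of $\tau(x)$.

\begin{lemma}\label{lem:sigma}
$\Sigma(H,L)$ is a median graph, and $H\vee L$ is a minor of it. Its crossing
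graph consists of $L$ and a clique on the classes of $H$, where $x\in L$ is
adjacent to a class $a$ of $H$ exactly if $\tau(x)$ contains an edge of $a$.
Moreover, $\Sigma(H,L)/x\cong\Sigma(H,L-x)$ for $x\in L$.
\end{lemma}
\begin{proof}
By definition, $\Sigma(H,L)$ is an induced subgraph of a hypercube. It is
isometric, since one can walk from $(u,S)$ to $(u',S')$ via $(u,S\cap S')$ and
$(u',S\cap S')$. Let $(u,S)$ be the majority of three vertices $(u_j,S_j)$. Any
two elements of $S$ lie in a common $S_j$, so $S$ is a clique. For $x\in S$, two
of the $u_j$ lie in the convex set $\tau(x)$, so $u$ does too. Thus
$\Sigma(H,L)$ is median.

To obtain $H\vee L$, contract $\{(u,\{x\}):u\in\tau(x)\}$ for each $x$, and
route each edge $xy$ of $L$ through a vertex $(u,\{x,y\})$. The remaining
statements can be read off the coordinates.
\end{proof}

Now let $H$ be a hypercube in a median graph $G$. The \emph{link} $L(H)$ is the
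subgraph of $G^\#$ induced by the classes that have an edge with exactly one end
in $H$. Such a class $x$ has no edge in $H$. Its \emph{trace} $\tau(x)$ is the
set of vertices of $H$ incident with an edge of $x$.

\begin{lemma}\label{lem:link}
Let $H$ be a hypercube in a median graph $G$.
\begin{enumerate}
\item $L(H)$ is an $H$-labelled graph, and $x\in L(H)$ crosses a class $a$ of
$H$ if and only if $\tau(x)$ contains an edge of $a$.
\item There is a bijection $K\mapsto\widehat K$ from the components of $L(H)$ to
those of $G-H$ such that $u^x\in\widehat K$ whenever $x\in K$ and
$u\in\tau(x)$. In particular, the set of neighbours of $\widehat K$ in $H$ is
$\tau(K):=\bigcup_{x\in K}\tau(x)$.
\item For every induced subgraph $L$ of $L(H)$, the graph $\Sigma(H,L)$ is
isomorphic to a convex subgraph of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A trace is the intersection of $H$ with a carrier, so it is convex. If $x$
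and $y$ cross, then $H$ and their two carriers meet pairwise, and hence have a
common vertex. The last assertion follows from Proposition~\ref{prop:median}(d).

(b) For $x\in L(H)$, let $x^+$ be the halfspace of $x$ that avoids $H$. Each
vertex outside $H$ lies in some $x^+$: take the last edge of a shortest path to
its gate. Each edge of $G-H$ also lies in some $x^+$. Indeed, let its ends lie
in $x^+$ and $y^+$. If it lay in neither, it would belong to both classes, so
$x=y$, which is absurd. For distinct $x,y\in L(H)$, three of the four
intersections of halfspaces contain a vertex of $H$ or a neighbour of $H$. So
$x$ and $y$ cross if and only if $x^+\cap y^+\ne\emptyset$. As halfspaces are
connected, the components of $G-H$ are the sets
$\widehat K=\bigcup_{x\in K}x^+$.

(c) For each class that is neither in $L$ nor a class of $H$, take the halfspace
containing $H$. The intersection $N$ of these halfspaces is convex. Let
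$z\in N$ have gate $u$ in $H$, and let $S$ be the set of classes that separate
$z$ from $u$. Since $u$ is the gate, $S$ contains no class of $H$, so
$S\subseteq L$. As $z\in x^+$ for all $x\in S$, the set $S$ is a clique. For
$x\in S$ and $w\in\tau(x)$, the majority of $u$, $z$ and $w^x$ differs from $u$
in the coordinate $x$ only, so $u\in\tau(x)$. Thus $(u,S)$ is a vertex of
$\Sigma(H,L)$. By Proposition~\ref{prop:median}(d), every vertex of
$\Sigma(H,L)$ arises in this way. In both graphs, adjacency means differing in
one coordinate.
\end{proof}

A \emph{page} of an edge $e$ is a vertex of $L(e)$ with trace $e$. The pages
correspond bijectively to the squares through $e$. They are the vertices of the
\emph{page graph} $P(e)$, in which two pages are adjacent if $L(e)$ has a path
between them with no page in its interior. A connected subgraph of $L(e)$
without pages has constant trace. Hence, by Lemma~\ref{lem:link}(b),
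\begin{equation}\label{eq:pages}
\parbox{0.85\textwidth}{the components of $P(e)$ correspond to those components
of $G-e$ that are adjacent to both ends of $e$.}
\end{equation}
Here, as for any hypercube, $G-e$ arises by deleting the vertices of $e$.

\section{Characterization of Median Graphs that are Planar}\label{sec:planar}

In this section we find all minimal non-planar median graphs. We number the
\emph{corners} of a square $C$ cyclically by $1,2,3,4$, with indices modulo $4$,
and put $e_i=\{i,i+1\}$. In a $C$-labelled graph, an \emph{arc at $i$} is either
a single vertex with trace $C$, called a \emph{trivial} arc, or an induced path
$x_0\dots x_k$ with $k\ge1$ and
\[
\tau(x_0)=e_{i-1},\qquad \tau(x_j)=\{i\}\ \ (0<j<k),\qquad \tau(x_k)=e_i .
\]
We call $x_0$ its \emph{$e_{i-1}$-end} and $x_k$ its \emph{$e_i$-end}. A trivial
arc is its own end. If $A$ is an arc at $i$, then $\Sigma(C,A)$ is a cube or a
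cogwheel with centre $i$.

\begin{definition}\label{def:obstruction}
An \emph{obstruction} is a graph $\Sigma(H,L)$ of one of the following types.
\begin{enumerate}[label=\textbf{(\Roman*)}]
\item $H$ is a vertex, and $L$ is a theta, a pyramid or a prism.
\item $H$ is an edge, and $L$ is a cycle in which at least three vertices have
trace $H$.
\item $H$ is a square, and $L$ is the disjoint union of three arcs, each at $1$
or at $2$.
\item $H$ is a square, and $L$ arises from disjoint non-trivial arcs
$A_1,\dots,A_4$, with $A_i$ at $i$, by identifying the $e_i$-ends of $A_i$ and
$A_{i+1}$ for exactly one or exactly three indices $i$. The other indices are
called \emph{switches}.
\end{enumerate}
A median graph is \emph{unobstructed} if none of its convex subgraphs is an
obstruction.
\end{definition}

For example, $K_{1,3}\Box P_3$ has type~I, where $P_3$ is the path on three
vertices. The hypercube $Q_4$ and the products of cogwheels with $K_2$ from
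\cite{DK} have type~II, and $K_{1,3}\Box C_4$ has type~III. Type~IV consists of
four cogwheels around a square that close up with a M\"obius twist.

\begin{lemma}\label{lem:K33}
Every obstruction has a $K_{3,3}$ minor.
\end{lemma}
\begin{proof}
With one exception, we work in the minor $H\vee L$. In type~I, add the vertex
$H$ to a $K_{2,3}$ minor of $L$.

In type~II, if $L$ is a triangle, the obstruction is $Q_4$. It contracts to a
cube with a universal vertex added, and the cube has a $K_{2,3}$ minor.
Otherwise let $H=vw$, and choose vertices $p,q,r$ with trace $H$ such that $p$
and $q$ are not adjacent. Let $X\ni r$ and $Y$ be the components of $L-\{p,q\}$,
where, say, $v\in\tau(Y)$. Then each of $p,q,v$ is adjacent to each of $w,X,Y$.

In type~III, each of the three arcs is adjacent to $1$, to $2$ and to $\{3,4\}$.

In type~IV, assign each identified $e_i$-end to $A_{i+1}$, and contract what
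remains of $A_i$ to a vertex $z_i$. If $i$ is not a switch, keep the edges
$\{i,i+1\}$ and $\{z_i,z_{i+1}\}$. If it is, keep $\{i,z_{i+1}\}$ and
$\{z_i,i+1\}$. The number of switches is odd, so these edges form an 8-cycle in
which $z_i$ is opposite to $i$. Adding three of the edges $\{i,z_i\}$ gives a
subdivision of $K_{3,3}$.
\end{proof}

For the converse we examine first the edges and then the squares of an
unobstructed graph. By Lemma~\ref{lem:link}(c), no link in such a graph has an
induced subgraph as in Definition~\ref{def:obstruction}.

\begin{lemma}\label{lem:forest}
If $G$ is unobstructed, then $P(e)$ is a forest for every edge $e$.
\end{lemma}
\begin{proof}
No link $L(v)$ contains an induced wheel: if $y$ were its hub, then its hole
would give type~II in the link of the edge $vv^y$. Since type~I is excluded as
well, Lemma~\ref{lem:hole} applies to all vertex links.

Let $e=vw$ have class $a$. Delete the pages from $L(e)$, and let $D$ be a
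component of the rest. Its trace is constant, say $\{v\}$. So $D$, the pages and
$a$ all lie in $L(v)$, where $a$ is adjacent to every page and to no vertex of
$D$. We claim that at most two pages have neighbours in $D$. Suppose that
$p,q,r$ do. They do not form a triangle, as this would give type~II, so let $p$
and $q$ be non-adjacent. A shortest $p$--$q$ path $R$ with interior in $D$ forms
a hole of $L(v)$ with $a$. Take a shortest path in $D\cup\{r\}$ from $r$ to the
interior of $R$, and delete its last vertex. This leaves a connected set,
disjoint from the hole, that is adjacent to $a$ and to an inner vertex of $R$.
This contradicts Lemma~\ref{lem:hole} and proves the claim.

Now suppose that $p_1\dots p_m$, $m\ge3$, is a chordless cycle of $P(e)$. Join
$p_j$ to $p_{j+1}$ by an edge of $L(e)$ if there is one, and otherwise by a
shortest path through a component $D_j$ as above. By the claim, the $D_j$ are
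distinct and $D_j$ is adjacent to no other page. We obtain a chordless cycle of
$L(e)$ with $m$ pages, which gives type~II.
\end{proof}

Fix a square $C$ of $G$. For an edge $e$ of $C$, let $L_e$ be the subgraph of
$L(C)$ induced by the classes whose trace meets $e$. If $b$ is the page of $e$
that corresponds to $C$, then $L_e=L(e)-b$. Let $\A_i$ be the set of arcs of
$L(C)$ at $i$ or at $i+1$, where a trivial arc is counted separately at each
corner. All arcs of $\A_i$ lie in $L_{e_i}$.

\begin{lemma}\label{lem:colour}
Let $C$ be a square of an unobstructed median graph.
\begin{enumerate}
\item Arcs of $\A_i$ with different $e_i$-ends lie in different components of
$L_{e_i}$.
\item The arcs of $L(C)$ can be coloured with two colours so that, for every
$i$, two arcs of $\A_i$ have the same colour if and only if they have the same
$e_i$-end.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $b$ be the page of $e_i$ that corresponds to $C$. The only page of $e_i$
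on an arc of $\A_i$ is its $e_i$-end, and the other end of the arc crosses $b$.
So the $e_i$-end is adjacent to $b$ in $P(e_i)$. A path in $L_{e_i}=L(e_i)-b$
between two different such ends would therefore yield a cycle in $P(e_i)$,
contrary to Lemma~\ref{lem:forest}.

(b) By (a), three arcs of $\A_i$ with distinct $e_i$-ends would give type~III.
Hence there is a map $f_i\colon\A_i\to\mathbb Z_2$ that agrees on two arcs
exactly if they have the same $e_i$-end. Two arcs at $i$ lie in both
$L_{e_{i-1}}$ and $L_{e_i}$. By (a), if they share one end, they share the
other. So $f_{i-1}+f_i$ is a constant $c_i$ on the arcs at $i$. If there is no
arc at $i$, we may choose $c_i$ freely. If $\sum_i c_i=0$, we add constants to
the $f_i$ so that all $c_i$ vanish, and we colour the arcs at $i$ by $f_i$. This
colouring is as required.

Otherwise there are arcs at all four corners, and $\sum_i c_i=1$. Choose an arc
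$A_i$ at each corner $i$, and call $i$ a switch if $f_i(A_i)\ne f_i(A_{i+1})$.
For every such choice the number of switches is congruent to $\sum_i c_i$, hence
odd. In particular there is no trivial arc, because choosing it four times would
give no switch. Take a choice with as few switches as possible.

We claim that every edge of $L(C)$ with both ends in $U=A_1\cup\dots\cup A_4$
belongs to one of the four arcs. The traces of its ends contain a common corner
$i$. The vertices of $U$ whose trace contains $i$ are those of $A_i$, the
$e_{i-1}$-end $p$ of $A_{i-1}$, and the $e_i$-end $q$ of $A_{i+1}$. By (a), each
of $p,q$ either lies on $A_i$ or has no neighbour on $A_i$. So if the edge is
not in $A_i$, then it is $pq$, and both $i-1$ and $i$ are switches. But then
$pq$ is an arc at $i$, and using it in place of $A_i$ removes two switches. This
proves the claim. Thus $U$ gives type~IV, a contradiction.
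\end{proof}

For a component $K$ of $L(C)$, let $E_K$ be the set of edges of $C$ that are
contained in the trace of some vertex of $K$. Adjacent vertices have
intersecting traces. Therefore $\tau(K)$ is a single corner if $E_K=\emptyset$,
and is the set of ends of the edges in $E_K$ otherwise. We call $K$ \emph{large}
if $|E_K|\ge2$. Every component that contains an arc is large.

\begin{lemma}\label{lem:large}
Let the arcs be coloured as in Lemma~\ref{lem:colour}, and let $K$ be a large
component of $L(C)$. Then all arcs in $K$ have the same colour, and $K$ contains
an arc of $\A_i$ for every $e_i\in E_K$.
\end{lemma}
\begin{proof}
A \emph{flag} is a pair $(e_i,x)$ with $x\in K$ and $e_i\subseteq\tau(x)$. If
the component of $x$ in $L_{e_i}$ contains an arc of $\A_i$, give the flag the
colour of this arc. By Lemma~\ref{lem:colour} this is well defined. All other
flags are \emph{blank}. Call two flags $(e,x)$ and $(e',x')$ \emph{related} if,
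for some corner $j\in e\cap e'$, there is an $x$--$x'$ path in $K$, possibly of
length $0$, all of whose traces contain $j$.

Any two flags are joined by a chain of related flags. For flags with the same
vertex this is clear. In general, cut a path of $K$ at the vertices whose trace
contains an edge. Along each piece the traces have a common corner, so the two
ends of the piece carry related flags.

Consider related flags and their path, which lies in both $L_e$ and $L_{e'}$. If
$e=e'$, the flags have the same colour or are both blank. If $e\ne e'$, the
vertex set of the path contains an arc at $j$: take a vertex with trace $C$ if
there is one, and otherwise a shortest path from trace $e$ to trace $e'$. Both
flags then have the colour of this arc. As $K$ is large, the case $e\ne e'$
occurs. So no flag is blank, and all flags have the same colour. Finally, each
arc in $K$ has the colour of a flag at one of its ends.
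\end{proof}

\begin{lemma}\label{lem:nosep}
An unobstructed median graph $G$ without separating squares is a cube or a
square-graph.
\end{lemma}
\begin{proof}
We first show that every edge $e=vw$ lies in at most two squares. Let $b$ be a
page of $e$, with square $C$, and let $p$ be a neighbour of $b$ in $P(e)$. Take
a shortest $p$--$b$ path in $L(e)$ with no page in its interior, and delete $b$.
Only the last remaining vertex crosses $b$. By Lemma~\ref{lem:link}(a), what
remains is an arc of $L(C)$ at $v$ or $w$ with $e$-end $p$. Two different
neighbours of $b$ would thus give arcs of different colours. By
Lemma~\ref{lem:large}, $L(C)$ would be disconnected, and $C$ would separate $G$.
Hence $P(e)$ has maximum degree at most $1$. If $e$ had three pages, we could
choose two of them, $p$ and $q$, in different components of $P(e)$. By
\eqref{eq:pages}, the square of a third page would separate $v^p$ from $v^q$.
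So $e$ lies in at most two squares. In particular, $G$ contains no
$K_2\Box K_{1,3}$.

Suppose that $G$ properly contains a cube $Q$. Each edge of $Q$ already lies in
two squares, so all traces in $L(Q)$ are single vertices. A component of $G-Q$
then has only one neighbour $u$ in $Q$, and any square of $Q$ through $u$
separates $G$, a contradiction.

Suppose that $G$ contains a suspended cogwheel with centre $v$. As $L(v)$ has
maximum degree at most $2$, the cogwheel yields a cycle that is a whole
component of $L(v)$. So $v$ separates the pendant vertex from the rest of the
cogwheel, and any square of the cogwheel separates $G$, again a contradiction.
Now apply Proposition~\ref{prop:BCE}.
\end{proof}

\begin{theorem}\label{thm:kuratowski}
For a median graph $G$ the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $G$ is planar.
\item $G$ has no $K_{3,3}$ minor.
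\item No pc-minor of $G$ is an obstruction.
\item No subgraph of $G$ is an obstruction.
\item No convex subgraph of $G$ is an obstruction.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). By Lemma~\ref{lem:K33}, (2) implies (3) and (4), and
each of these implies (5). We derive (1) from (5) by induction on $|V(G)|$.

By Lemma~\ref{lem:nosep} we may assume that some square $C$ separates $G$. For
each component $K$ of $L(C)$, let $G_K$ be the subgraph induced by
$C\cup\widehat K$. It is convex because $C$ is, so it is planar by induction.
Since $\widehat K$ is connected, $G_K$ can be drawn in a disc bounded by $C$.

Give each large component the colour of its arcs. If an edge $e_i$ lies in
$E_K\cap E_{K'}$ for distinct large components $K$ and $K'$, then both contain
arcs of $\A_i$ by Lemma~\ref{lem:large}. These arcs have different $e_i$-ends,
so $K$ and $K'$ have different colours. Also, $E_K$ contains two adjacent edges
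whenever $K$ is large, since $K$ contains an arc. So a colour is used either by
at most one large component, or by exactly two, $K$ and $K'$, where up to
rotation $\tau(K)=\{1,2,3\}$ and $\tau(K')=\{3,4,1\}$. In the second case, a
curve from $1$ to $3$ cuts a disc bounded by $C$ into two halves, and we can
draw $\widehat K$ in one half and $\widehat{K'}$ in the other.

Draw $C$ on the sphere, and use one of its sides for each colour. This embeds
the union of $C$ and all $G_K$ with $K$ large. Every remaining $\widehat K$ is
attached at one vertex or at the two ends of one edge. Gluing planar graphs
along a vertex or an edge preserves planarity, so $G$ is planar.
\end{proof}

It remains to see that the list has no redundant member.

\begin{corollary}\label{cor:crossing}
A median graph with an outerplanar crossing graph is planar.
\end{corollary}
\begin{proof}
The crossing graph of a convex subgraph of $G$ is a subgraph of $G^\#$. So it
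suffices to show that no obstruction $F$ has an outerplanar crossing graph. By
Lemma~\ref{lem:sigma}, $F^\#$ is a theta, pyramid or prism in type~I, a wheel or
$K_4$ in type~II, and a union of three cycles glued along one edge in type~III.
In type~IV, let $A_i$ and $A_{i+1}$ share the end $t$, let $a$ be the class of
$e_i$, and let $b$ be the other class of $H$. Then $t$ is joined to $b$ through
$A_i$, through $A_{i+1}$ and through $a$. In all cases we find a $K_4$ or
$K_{2,3}$ minor.
\end{proof}

\begin{lemma}\label{lem:untwist}
Let $\Sigma(C,L)$ have type~\textup{IV}, and let $L'$ arise from $L$ by deleting
one edge $f$ (but not its ends). Then $\Sigma(C,L')$ is planar.
\end{lemma}
\begin{proof}
Let $L_0$ be the cycle obtained from $L$ by identifying the ends at the switches
as well. In $\Sigma(C,L_0)$, the vertices $(i,S)$ with $S\ne\emptyset$ form a
path for each corner $i$, and this path has no neighbour on $C$ other than $i$.
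The four paths are joined end to end into a cycle. So $\Sigma(C,L_0)$ can be
drawn in a disc bounded by $C$.

Go once around $L_0$, starting and finishing at $f$. Along the way, colour the
vertices of $L$ with two colours, changing colour exactly at the switches. Every
edge of $L'$ is then monochromatic, and each colour class maps injectively into
$L_0$, preserving traces. Thus $\Sigma(C,L')$ is a subgraph of two copies of
$\Sigma(C,L_0)$ glued along $C$, and this graph is planar.
\end{proof}

\begin{theorem}\label{thm:minimal}
The obstructions are exactly the minimal non-planar median graphs, both with
respect to convex subgraphs and with respect to pc-minors.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:kuratowski}, only the minimality of an obstruction
$F=\Sigma(H,L)$ needs proof. Every proper convex subgraph lies in a halfspace,
so every proper pc-minor of $F$ is a minor of $F/y$ for some class $y$. We show
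that $F/y$ is planar.

In types I--III, consider the graphs $F^\#$ listed in the proof of
Corollary~\ref{cor:crossing}. Each cyclic block of $F^\#-y$ is a cycle, a union
of two cycles glued along an edge, a cycle with triangles glued to two different
edges, or a subgraph of a path with a universal vertex added. So $F^\#-y$ is
outerplanar, and Corollary~\ref{cor:crossing} applies.

In type~IV, $L$ is a disjoint union of paths. If $y$ is a class of $H$, then
$F^\#-y$ consists of $L$ and one more vertex, and is again outerplanar. If
$y\in L$, then $F/y\cong\Sigma(H,L-y)$ is planar by Lemma~\ref{lem:untwist},
applied to an edge at $y$.
\end{proof}

In particular, no finite list of convex subgraphs or pc-minors characterizes
planarity among median graphs. Nevertheless, planarity is a local property. By a
ball we mean the subgraph induced by the vertices within a given distance of a
vertex.

\begin{corollary}\label{cor:balls}
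A median graph is planar if and only if all its balls of radius $4$ are planar.
This is false for radius $3$.
\end{corollary}
\begin{proof}
The cliques of $L$ have size at most $3$ in types I and II, and at most $2$ in
types III and IV. So every vertex of an obstruction has distance at most $4$
from any vertex of $H$, and the first statement follows from
Theorem~\ref{thm:kuratowski}. Now let $(i,S)$ be a vertex of an obstruction of
type~IV, and let $xy$ be an edge of $A_{i+2}$. Then $x,y\notin S$, so
$(i+2,\{x,y\})$ has distance at least $4$ from $(i,S)$. Deleting this vertex
leaves a planar graph by Lemma~\ref{lem:untwist}.
\end{proof}

\section{Irreducible Cubesquare-Graphs}\label{sec:factor}

We turn to the gluing operation $\circledast$ of \cite[Section~4]{SMSH}. It is
convenient to regard the factors as subgraphs of the result.

\begin{definition}\label{def:composition}
A \emph{composition} $G=G_1\circledast\dots\circledast G_k$ of a cyclic median
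graph is a sequence of subgraphs with union $G$ such that
$C_i=G_i\cap(G_1\cup\dots\cup G_{i-1})$ is a square for $2\le i\le k$. A cyclic
median graph other than a square is \emph{irreducible} if $G=A\circledast B$
forces $A$ or $B$ to be a square; equivalently, if no square separates it. A
\emph{factorization} is a composition into irreducible graphs.
\end{definition}

\begin{lemma}\label{lem:composition}
Let $G=G_1\circledast\dots\circledast G_k$.
\begin{enumerate}
\item Each factor is convex, and each square of $G$ lies in a factor.
\item The incidence graph $T$ of factors and squares is a tree. Listing the
factors in the order in which a search of $T$, started at any factor, discovers
them gives a composition of $G$.
\item If a composition of each $G_i$ is given, then all their factors together
can be arranged into a composition of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $A=G_1\cup\dots\cup G_{k-1}$. Since $A\cap G_k=C_k$ is convex, so are $A$
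and $G_k$. Any other square meets $C_k$ in a convex set, so it stays connected
when $C_k$ is deleted. It therefore lies in exactly one of $A$ and $G_k$. Now
induction gives (a). It also shows that $T$ is a tree in which the nodes
containing any given vertex of $G$ form a subtree. Root $T$ at the start of the
search. A factor other than the root then meets the union of the earlier factors
exactly in its parent square. This proves (b). For (c), use (b) to make the
composition of each $G_i$, $i\ge2$, start with a factor containing $C_i$, and
concatenate.
\end{proof}

By (b), factors that are squares can be dropped, unless $G$ itself is a square.
By (c) and induction, every cyclic median graph other than a square has a
factorization.

A cyclic median graph other than a square is \emph{solid} if it has no
separating vertex, edge or square. Cubes and cogwheels are solid. The
\emph{domino} consists of two squares glued along an edge, and the
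\emph{bowtie} of two squares glued at a vertex. A \emph{tipped tree} arises from
a tree with at least one edge by attaching a new square at each vertex of a
non-empty set of leaves.

\begin{lemma}\label{lem:irreducible}
The irreducible median graphs are the solid graphs, the domino, the bowtie and
the tipped trees.
\end{lemma}
\begin{proof}
None of these graphs has a separating square. Conversely, let $G$ be
irreducible.

Suppose that $G$ has a cut vertex. Every cyclic block then contains a cut vertex
$v$, and $v$ lies in a square $C$ of this block. Since $C$ does not separate
$G$, the path $C-v$ is a component of $G-v$, and there is exactly one other
component. So the block is $C$, its only cut vertex is $v$, and $v$ lies in
exactly one other block. If two cyclic blocks meet, $G$ is the bowtie. Otherwise
it is a tipped tree.

Suppose that $G$ is 2-connected and has a separating edge $e$. Each component of
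$G-e$ is adjacent to both ends of $e$. By \eqref{eq:pages}, it contains $C-e$
for some square $C$ through $e$. Since $C$ does not separate $G$, this component
equals $C-e$, and there is exactly one other. So $G$ is the domino. In the
remaining case $G$ is solid.
\end{proof}

\begin{lemma}\label{lem:solid}
A planar median graph is solid if and only if it is a cube, or a 2-connected
square-graph in which every square has an inner vertex and the inner vertices
induce a connected subgraph.
\end{lemma}
\begin{proof}
Let $G$ be planar and solid, but not a cube. By Theorem~\ref{thm:kuratowski} and
Lemma~\ref{lem:nosep}, it is a square-graph. It is 2-connected, so its outer
face is bounded by a cycle, and any two squares are joined by a chain of squares
in which consecutive ones share an edge. A shared edge has an inner end, since
otherwise it would be a chord of the outer cycle and would separate $G$. In
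particular, every square has an inner vertex. Suppose that a square has inner
corners $1,3$ and outer corners $2,4$. A closed curve through $2$, this square,
$4$ and the outer face separates $1$ from $3$. Both have neighbours outside the
square, so the square separates $G$, which is impossible. Hence the inner
vertices of each square induce a connected subgraph. Following chains of
squares, we see that all inner vertices together do so.

Conversely, let $G$ be a square-graph as stated. The link of an inner vertex $v$
is a hole, so the squares at $v$ form a convex cogwheel $W_v$. These cogwheels
cover $G$. Let $H$ be a vertex, an edge or a square. Each $W_v-H$ is connected,
because $W_v$ is solid and $W_v\cap H$ is convex. The cogwheels of adjacent
inner vertices share two squares, and hence a vertex outside $H$. So $G-H$ is
connected.
\end{proof}

We identify the factors that are not solid by means of three invariants. Let
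$b(v)$ be the number of cyclic blocks containing $v$, and let $c(e)$ be the
number of components of $P(e)$. Put
\[
\beta(G)=\sum_v\bigl(b(v)-1\bigr),\qquad \delta(G)=\sum_e\bigl(c(e)-1\bigr),
\]
where the sums run over the vertices and the edges that lie in squares. A
\emph{twig} is a maximal subtree of $G$ that has at least one edge, consists of
bridges, and has no vertex in a square except possibly leaves. Its leaves that
lie in squares are \emph{marked}. The twigs partition the set of bridges.

\begin{lemma}\label{lem:additive}
If $G=A\circledast B$, then $\beta(G)=\beta(A)+\beta(B)$ and
$\delta(G)=\delta(A)+\delta(B)$. The set of twigs of $G$, with their marks, is
the disjoint union of those of $A$ and $B$.
\end{lemma}
\begin{proof}
Let $C=A\cap B$. A vertex or an edge of $A$ lies in a square of $G$ if and only
if it lies in a square of $A$, and the same holds for $B$. A vertex in no square
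has all its edges in only one of $A$ and $B$. This proves the statement on
twigs. The blocks of $G$ are those of $A$ and $B$, except that the two blocks
containing $C$ are merged. This proves the statement on $\beta$.

For $\delta$ we use \eqref{eq:pages}. If $e$ is an edge of $C$, then $A-e$ and
$B-e$ meet in the opposite edge of $C$. So exactly two components are merged,
both adjacent to both ends of $e$, and $c_G(e)=c_A(e)+c_B(e)-1$. Now let $e$ be
an edge of $A$ that is not in $C$. One of its ends lies outside $B$. The
connected graph $C-e$ lies in one component of $A-e$, and this component is
already adjacent to the other end of $e$ if that end lies in $C$. Adding $B$
only enlarges this component, without making it adjacent to a new end of $e$,
and possibly creates components adjacent to just one end. So $c_G(e)=c_A(e)$.
The case of an edge of $B$ is symmetric.
\end{proof}

The argument for solid factors below is the familiar one for atoms of clique
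separator decompositions, cf.\ \cite{Leimer}.

\begin{theorem}\label{thm:unique}
Let $G$ be a cyclic median graph other than a square. Every factorization of $G$
consists of
\begin{enumerate}
\item the maximal convex solid subgraphs of $G$, each exactly once,
\item $\delta(G)$ dominoes and $\beta(G)$ bowties, and
\item one tipped tree for each twig, obtained by attaching a square at each of
its marked leaves.
\end{enumerate}
In particular, the factors are unique up to isomorphism and order.
\end{theorem}
\begin{proof}
Let $S$ be a convex solid subgraph, and let $G=A\circledast B$ with $C=A\cap B$.
Since $S\cap C$ is convex, $S-C$ is connected and non-empty. So $S$ lies in
exactly one of $A$ and $B$. By induction, $S$ lies in exactly one factor of any
factorization. This factor is solid, because the other graphs of
Lemma~\ref{lem:irreducible} have no convex solid subgraph. As factors are
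convex, the solid factors are the maximal convex solid subgraphs.

Among the irreducible graphs, $\delta$ equals $1$ on the domino and $0$
elsewhere, and $\beta$ equals $1$ on the bowtie and $0$ elsewhere. A tipped tree
has exactly one twig, which together with its marks determines the tipped tree.
The other irreducible graphs have no twig. Now (b) and (c) follow from
Lemma~\ref{lem:additive}.
\end{proof}

Following \cite{SMSH}, we call $A\circledast B$ a \emph{square-boundary
amalgamation} if the square $A\cap B$ bounds a face in some plane embedding of
$A$ and in some plane embedding of $B$. It is shown in \cite[Section~4]{SMSH}
that the planar median graphs are the graphs obtained from cubes and
square-graphs by such amalgamations. We can now make this theorem canonical.

\begin{theorem}\label{thm:main}
A graph $G$ that is neither a tree nor a square is a planar median graph if and
only if it can be obtained by square-boundary amalgamations from cubes, the
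square-graphs of Lemma~\ref{lem:solid}, dominoes, bowties and tipped trees. None
of these pieces can be decomposed further. Up to isomorphism, the multiset of
pieces depends only on $G$, and it is given by Theorem~\ref{thm:unique}.
\end{theorem}
\begin{proof}
All pieces are cubes or square-graphs, so sufficiency follows from the result
just quoted. By Lemmas~\ref{lem:irreducible} and~\ref{lem:solid}, the pieces are
exactly the irreducible planar median graphs. Let $G$ be a plane median graph
with a separating square $C$. If both sides of $C$ contain vertices, split $G$
into these two sides. Otherwise $C$ bounds a face, and we split $G$ according to
any proper partition of the components of $G-C$ into two sets. In both cases,
$G$ is a square-boundary amalgam of two smaller cyclic planar median graphs,
neither of which is a square. Induction gives necessity. By
Lemma~\ref{lem:composition}(c), the pieces of any such construction form a
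factorization, so Theorem~\ref{thm:unique} applies.
\end{proof}

\begin{remark}
Theorem~\ref{thm:unique} proves the conjecture of \cite[Section~5]{SMSH}, with
the necessary conventions that $G$ is cyclic and that the unit $C_4$ is not
counted as a factor. The factors can be glued one at a time along squares
(Definition~\ref{def:composition}), or along facial squares with a suitable
bracketing (Theorem~\ref{thm:main}). One cannot always have both at once.

To see this, take two opposite squares of a cube $Q$. Onto each of them glue two
cogwheels whose centres are opposite corners. The result is planar, and it is
median by Lemma~\ref{lem:sigma}. Its factors are $Q$ and the four cogwheels. The
partial unions of a composition are connected, so at one of the two squares both
cogwheels come after $Q$. When the second of them is added, deleting this square
from the partial union leaves two components with three common neighbours. They
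lie on different sides of the square in every embedding, so the square bounds no
face.
\end{remark}

\section{Linear-Time Decomposition of Planar Median Graphs into Irreducible
Factors}\label{sec:algo}

Repeatedly searching for a separating square gives a factorization in polynomial
time. To reach linear time, we instead read all factors off the vertex links and
order them afterwards.

A \emph{cell} is a pair $(v,Z)$, where $Z$ is a chordless cycle of $L(v)$. By
Lemma~\ref{lem:link}(c), it \emph{spans} a convex cube or cogwheel
$\Sigma(v,Z)$. Each vertex of $Z$ corresponds to an edge $e$ at $v$, and the two
edges of $Z$ at this vertex correspond to two squares through $e$. We call this
pair of squares the \emph{hinge} of the cell at $e$. In the \emph{cell graph},
two cells are adjacent if they have a common hinge.

\begin{lemma}\label{lem:cells}
Let $G$ be a planar median graph.
\begin{enumerate}
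\item The edges of $P(e)$ correspond to the hinges at $e$.
\item The maximal convex solid subgraphs of $G$ correspond to the components of
the cell graph. Each is the union of the squares in the hinges of its component.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $a$ be the class of $e$. For pages adjacent in $P(e)$, take a shortest
path between them in $L(e)$ with no page in its interior. Its traces contain a
common end $v$ of $e$, and together with $a$ it forms a chordless cycle of
$L(v)$. Conversely, deleting $a$ from a chordless cycle of $L(v)$ through $a$
leaves a path between two pages with no page in its interior.

(b) Each cell spans a convex solid subgraph, which lies in exactly one solid
factor. Two factors share at most one square by Lemma~\ref{lem:composition}(b),
so adjacent cells belong to the same factor. A cube has one cell at each vertex,
and a solid square-graph has one cell at each inner vertex and no others. In
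both cases, cells at adjacent vertices share a hinge. By Lemma~\ref{lem:solid},
the cells of a solid factor are therefore connected in the cell graph, and their
hinges cover the factor.
\end{proof}

\begin{algorithm}[t]
\caption{Factorization of a planar median graph}\label{alg}
\begin{algorithmic}[1]
\Require A graph $G$
\If{$G$ is not a planar median graph} \Return \texttt{false}\EndIf
\If{$G$ is a tree or a square} \Return $G$\EndIf
\State Compute all squares, vertex links, cells, hinges, blocks and twigs
\State $\F\gets$ the solid subgraphs given by the components of the cell graph
\For{each edge $e$ that lies in a square}
  \State Choose squares $C_e^1,\dots,C_e^{c(e)}$, one for each component of $P(e)$
  \State Add the dominoes $C_e^1\cup C_e^j$, $2\le j\le c(e)$, to $\F$
\EndFor
\For{each vertex $v$ that lies in a square}
  \State Choose squares $C_v^1,\dots,C_v^{b(v)}$ through $v$, one in each cyclic
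  block at $v$
  \State Add the bowties $C_v^1\cup C_v^j$, $2\le j\le b(v)$, to $\F$
\EndFor
\For{each twig}
  \State Add its union with the squares $C_v^1$ at its marked leaves $v$ to $\F$
\EndFor
\State \Return $\F$, ordered by a search of its incidence graph with the squares,
started in $\F$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Let $G$ be a cyclic planar median graph other than a square. For every choice of
the squares, Algorithm~\ref{alg} returns a factorization of $G$.
\end{lemma}
\begin{proof}
We first arrange the cyclic blocks, the chosen bowties and the chosen tipped
trees into a composition. Start with a cyclic block and traverse the block-cut
tree, treating each twig as one block. Let $v$ be a newly reached vertex that
lies in a square. If it was reached through a twig, the tipped tree has supplied
$C_v^1$, and we add the block containing $C_v^1$. In either case, exactly one
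cyclic block at $v$ is now present. Add the bowties at $v$, beginning with one
that has a square in this block, and follow each by the block containing its new
square. Then add the tipped trees of the remaining twigs at $v$. Each added
graph meets the part already built in exactly one square.

Next, let $B$ be a cyclic block, and let $e$ be an edge of $B$ with
$c=c(e)\ge2$. Let $B_j$ be induced by $e$ and the component of $B-e$ that meets
$C_e^j$. By \eqref{eq:pages},
\[
B=B_1\circledast(C_e^1\cup C_e^2)\circledast B_2\circledast\dots
\circledast(C_e^1\cup C_e^c)\circledast B_c .
\]
Each $B_j$ is 2-connected. Every square, cube and convex cogwheel of $B$ lies in
exactly one $B_j$, and so does every edge other than $e$. By
Lemma~\ref{lem:cells}(a), passing to the $B_j$ splits $P(e)$ into its components
and leaves all other page graphs unchanged. So we can repeat this step with the
squares chosen for the other edges.

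In the end we have all chosen dominoes, together with 2-connected pieces whose
page graphs are all connected. By Theorem~\ref{thm:unique}, such a piece is a
square or has only solid factors. By Lemma~\ref{lem:composition}(c), $G$ has a
factorization whose non-solid factors are precisely the chosen ones. By
Theorem~\ref{thm:unique} and Lemma~\ref{lem:cells}(b), its solid factors are
those found by the algorithm. The final order is valid by
Lemma~\ref{lem:composition}(b).
\end{proof}

\begin{theorem}\label{thm:algo}
Algorithm~\ref{alg} can be implemented in time linear in the size of its input.
In particular, the irreducible factors of a planar median graph with $n$
vertices, and a valid gluing order, can be computed in $\OO(n)$ time.
\end{theorem}
\begin{proof}
Planar median graphs can be recognized in linear time \cite{HT,IKM}, and they
have $\OO(n)$ edges. Each link $L(v)$ is outerplanar, since $v\vee L(v)$ is a
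minor of $G$ by Lemmas~\ref{lem:sigma} and~\ref{lem:link}(c). So $L(v)$ has at
most $2\deg(v)$ edges, and $G$ has $\OO(n)$ squares. They can be listed in
$\OO(n)$ time \cite{CN}, which also yields the links.

The chordless cycles of an outerplanar graph are the boundaries of the inner
faces of an outerplane embedding. We obtain such an embedding of $L(v)$ in
$\OO(\deg(v))$ time from a plane embedding of $v\vee L(v)$. Hence all cells and
their $\OO(n)$ hinges are found in $\OO(n)$ time. Bucket sort the hinges, and
link the cells of consecutive equal hinges. This gives a graph of linear size
with the same components as the cell graph. The hinges also give all page
graphs. Blocks and twigs are found by depth-first search. Finally, the incidence
graph is a tree on $\OO(n)$ nodes, and the factors have total size $\OO(n)$,
since each one after the first has four old vertices and at least one new
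vertex.
\end{proof}

\section{Summary and Outlook}

We have described planar median graphs by what they exclude and by what they are
made of. The minimal non-planar median graphs are the four families of
Definition~\ref{def:obstruction} (Theorems~\ref{thm:kuratowski}
and~\ref{thm:minimal}). The decomposition of \cite{SMSH} refines to a unique one
with an explicit list of irreducible pieces (Theorem~\ref{thm:main}), and this
refinement can be computed in linear time (Theorem~\ref{thm:algo}).

The problem of Desgranges and Knauer remains open for partial cubes that are not
median. A natural next case is that of hypercellular graphs \cite{CKM}, in which
longer even cycles appear alongside squares. Is planarity still decided in the
neighbourhoods of convex cycles?

Theorem~\ref{thm:unique} holds without any planarity assumption, so one may also
ask for the solid factors of other minor-closed classes of median graphs. By
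Theorem~\ref{thm:kuratowski}, excluding $K_{3,3}$ gives nothing new. Which solid
median graphs have no $K_5$ minor?

\begin{thebibliography}{99}\small
\bibitem{AP} L.~Auslander and S.~V. Parter. On imbedding graphs in the sphere.
\emph{J. Math. Mech.} 10 (1961), 517--523.
\bibitem{BC} H.-J. Bandelt and V.~Chepoi. Metric graph theory and geometry: a
survey. \emph{Contemp. Math.} 453 (2008), 49--86.
\bibitem{BCE} H.-J. Bandelt, V.~Chepoi and D.~Eppstein. Combinatorics and
geometry of finite and infinite squaregraphs. \emph{SIAM J. Discrete Math.} 24
(2010), 1399--1440.
\bibitem{BV} H.-J. Bandelt and M.~van de Vel. Embedding topological median
algebras in products of dendrons. \emph{Proc. London Math. Soc.} 58 (1989),
439--453.
\bibitem{CM} J.~Carmesin and T.~Mihaylov. Outerspatial 2-complexes: extending
the class of outerplanar graphs to three dimensions. arXiv:2103.15404.
\bibitem{CKM} V.~Chepoi, K.~Knauer and T.~Marc. Hypercellular graphs: partial
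cubes without $Q_3^-$ as partial cube minor. \emph{Discrete Math.} 343 (2020),
111678.
\bibitem{CN} N.~Chiba and T.~Nishizeki. Arboricity and subgraph listing
algorithms. \emph{SIAM J. Comput.} 14 (1985), 210--223.
\bibitem{CCKV} M.~Conforti, G.~Cornu\'ejols, A.~Kapoor and K.~Vu\v{s}kovi\'c.
Universally signable graphs. \emph{Combinatorica} 17 (1997), 67--77.
\bibitem{DK} R.~Desgranges and K.~Knauer. A correction of a characterization of
planar partial cubes. \emph{Discrete Math.} 340 (2017), 1151--1153.
\bibitem{HIK} R.~Hammack, W.~Imrich and S.~Klav\v{z}ar. \emph{Handbook of
Product Graphs}, 2nd ed. CRC Press, 2011.
\bibitem{HT} J.~Hopcroft and R.~Tarjan. Efficient planarity testing.
\emph{J. ACM} 21 (1974), 549--568.
\bibitem{IKM} W.~Imrich, S.~Klav\v{z}ar and H.~M. Mulder. Median graphs and
triangle-free graphs. \emph{SIAM J. Discrete Math.} 12 (1999), 111--118.
\bibitem{KM} S.~Klav\v{z}ar and H.~M. Mulder. Partial cubes and crossing graphs.
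\emph{SIAM J. Discrete Math.} 15 (2002), 235--251.
\bibitem{Leimer} H.-G. Leimer. Optimal decomposition by clique separators.
\emph{Discrete Math.} 113 (1993), 99--123.
\bibitem{Mulder} H.~M. Mulder. The structure of median graphs. \emph{Discrete
Math.} 24 (1978), 197--204.
\bibitem{Peterin} I.~Peterin. A characterization of planar median graphs.
\emph{Discuss. Math. Graph Theory} 26 (2006), 41--48.
\bibitem{RK} B.~Rovira Seg\'u and K.~Knauer. Manuscript on the forbidden
pc-minors of outerplanar and series-parallel partial cubes.
\url{https://www.ub.edu/comb/koljaknauer/OPC_entrega.pdf}.
\bibitem{SMSH} C.~R. Seemann, V.~Moulton, P.~F. Stadler and M.~Hellmuth. Planar
median graphs and cubesquare-graphs. \emph{Discrete Appl. Math.} 331 (2023),
38--58. Section numbers refer to arXiv:2110.09346.
\end{thebibliography}

\end{document}
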